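\documentclass[10pt, a4paper]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{tikz-cd}
\usepackage{fullpage}
\usepackage{enumerate}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\XX}{\mathbb{X}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\bL}{\mathbf{L}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\bT}{\mathbf{T}}
\newcommand{\bZ}{\mathbf{Z}}
\newcommand{\bS}{\mathbf{S}}
\newcommand{\bD}{\mathbf{D}}
\newcommand{\GL}{\mathbf{GL}}
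\newcommand{\PGL}{\mathbf{PGL}}
\newcommand{\SO}{\mathbf{SO}}
\newcommand{\Mcheck}{\check{M}}
\newcommand{\lambdacheck}{\check{\lambda}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\an}{\mathrm{an}}
\newcommand{\trop}{\mathrm{trop}}
\newcommand{\wt}{\mathrm{wt}}
\newcommand{\ind}{\mathrm{ind}}
\newcommand{\ps}{\mathrm{ps}}
\newcommand{\git}{/\!\!/}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Aff}{Aff}
\DeclareMathOperator{\NS}{NS}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Tw}{Tw}
\DeclareMathOperator{\Trop}{Trop}
\DeclareMathOperator{\val}{val}

\title{Semi-homogeneous principal bundles on abelian varieties and their tropicalization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We describe the moduli space of semi-homogeneous principal bundles on a totally degenerate abelian variety, for an arbitrary reductive group, and identify its essential skeleton with a moduli space of weighted tropical principal bundles. There is no assumption on the characteristic or the residue characteristic. This extends a theorem of Gross, Kuhrs, Ulirsch, and Zakharov from Tate curves in equicharacteristic $0$ to all dimensions. We show that the weights can be dropped on a Tate curve, and that in every higher dimension they cannot.
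\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}

Let $K$ be an algebraically closed field that is complete for a nontrivial non-Archimedean valuation. Let $\bG$ be a connected reductive group over $K$ with maximal torus $\bT$, cocharacter lattice $\Mcheck$, and Weyl group $W$. In \cite{GKUZ}, Gross, Kuhrs, Ulirsch, and Zakharov attach to $\bG$ the tropical group $\bG^\trop=\Mcheck_\R\rtimes W$. Their main result \cite[Theorem C]{GKUZ} concerns a Tate curve in equicharacteristic $0$. It says that the essential skeleton of the moduli space of semistable $\bG$-bundles is a moduli space of $\bG^\trop$-bundles on a metric circle. The case $\bG=\GL_n$ is due to \cite{GUZ}, and it was extended to totally degenerate abelian varieties in characteristic $0$ by Gross, Kaur, Ulirsch, and Werner \cite[Theorem B]{GKUW}.

The introduction of \cite{GKUZ} proposes a common generalization of these theorems to homogeneous principal bundles on abelian varieties, and names the missing classification of such bundles as the obstacle. In this article we prove both the classification and the generalization, for semi-homogeneous bundles of every slope. Throughout, $A$ is an abelian variety over $K$ of dimension $g\geq 1$ with totally degenerate reduction, and $A^\trop$ is its skeleton, a real torus. The characteristics of $K$ and of its residue field are arbitrary.

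\subsection*{Semi-homogeneous principal bundles}
Write $\bZ_\bG$ for the maximal central torus of $\bG$. A $\bG$-bundle $E$ on $A$ is \emph{semi-homogeneous} if every translate of $E$ is isomorphic to $E\otimes\alpha$ for some $\bZ_\bG$-bundle $\alpha$. It has a \emph{slope} $H\in\NS(A)_\Q\otimes\XX_*(\bZ_\bG)$, and we write $\cM^H_\bG(A)$ for the reduced moduli space of semi-homogeneous bundles of slope $H$. For $H=0$ these are the homogeneous bundles, for $\bG=\GL_n$ they are the bundles of Mukai \cite{Mukai}, and for $g=1$ they are the semistable bundles.

\begin{maintheorem}[Theorem \ref{thm:moduli}]\label{main:moduli}
The space $\cM^H_\bG(A)$ has finitely many connected components. For each component $\cM$ there are a Levi subgroup $\bL\subseteq\bG$, a finite group $F$ acting on the abelian variety $B=\widehat A\otimes\XX_*(\bZ_\bL)$, and a finite bijective morphism $B/F\to\cM$. The group $F$ is an extension of the relative Weyl group $N_\bG(\bL)/\bL$ by a group of translations.
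\end{maintheorem}

For elliptic curves such a description is due to Fr\u{a}\c{t}il\u{a} \cite{Fratila}, and for $\GL_n$ in characteristic $0$ it is \cite[Theorem A]{GKUW}.

\subsection*{Tropicalization of $\bG$-bundles}
The orbifolds $[B/F]$ are Calabi--Yau. As in the proof of \cite[Theorem C]{GKUZ}, the \emph{essential skeleton} of a component is the image of the essential skeleton of $B$ (see Section \ref{subsec:skeleton}).

A tropical vector bundle on $A^\trop$ is a free cover together with a tropical line bundle on it. We add a local system on the cover and remember it only up to deformation. For $\GL_n$, all that remains is an integer weight on each component of the cover. The same definition makes sense for every $\bG$ and leads to a moduli space $\cM^{H,\wt}_\bG(A^\trop)$ of \emph{weighted tropical $\bG$-bundles} (Definition \ref{def:weighted}). It is a finite union of finite quotients of real tori. For $H=0$ it depends only on $A^\trop$, the root datum, and the characteristic of $K$. For $H\neq 0$ it also depends on finitely many roots of unity. We fix a compatible system of roots of the periods of $A$. Our main result is the following.

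\begin{maintheorem}[Theorem \ref{thm:skeleton}]\label{main:skeleton}
For every reductive group $\bG$ and every slope $H$ there are a continuous tropicalization map $\Trop$, a strong deformation retraction $\rho$ onto the essential skeleton, and a homeomorphism that make the diagram
\[
\begin{tikzcd}[row sep=small]
 & \Sigma(\cM^H_\bG(A))\arrow[dd,"\cong"]\\
\cM^H_\bG(A)^\an\arrow[ur,"\rho"]\arrow[dr,"\Trop"'] & \\
 & \cM^{H,\wt}_\bG(A^\trop)
\end{tikzcd}
\]
commute. Tropicalization commutes with extension of the structure group along every homomorphism $\bG\to\bG'$ that maps $\bZ_\bG$ into $\bZ_{\bG'}$, and along every homomorphism if $H=0$.
\end{maintheorem}

\subsection*{Comparison with $\bG^\trop$-bundles}
In \cite{GKUZ} a bundle is tropicalized by means of a \emph{tropicalizable reduction}, that is, a reduction to $N_\bG(\bT)$ whose $W$-torsor is a topological cover. The next theorem shows that Theorem \ref{main:skeleton} contains \cite[Theorem C]{GKUZ}, and that the literal extension of that theorem to $g\geq2$ is false.

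\begin{maintheorem}[Propositions \ref{prop:tate} and \ref{prop:toral}, Examples \ref{ex:main} and \ref{ex:double}]\label{main:comparison}
\leavevmode
\begin{enumerate}[(i)]
\item If $g=1$, then Theorem \ref{main:skeleton} is the statement of \cite[Theorem C]{GKUZ}, now over any $K$. For every $g$, the component of the trivial bundle tropicalizes onto the space of $\bG^\trop$-bundles of slope $0$ with trivial $W$-torsor.
\item Let $\operatorname{char}K=0$. All polystable semi-homogeneous $\bG$-bundles have a tropicalizable reduction if and only if $g=1$, or $g=2$ and $\bG^{\mathrm{der}}$ is simply connected, or $\bG^{\mathrm{der}}$ is a product of special linear and symplectic groups.
\item Let $g\geq2$ and $\operatorname{char}K\neq2$. For a suitable $\bG$ there is a component of $\cM^0_\bG(A)$ in which every bundle has a unique tropicalizable reduction, but the resulting map from the skeleton to $\bG^\trop$-bundles is two-to-one.
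\end{enumerate}
\end{maintheorem}

\subsection*{Further discussion and remarks}
The proof rests on a non-abelian Appell--Humbert theorem (Theorem \ref{thm:AH}). Describing bundles on a Tate curve by $q$-difference equations goes back at least to Baranovsky and Ginzburg \cite{BG}. The correspondence between semi-homogeneous vector bundles and affine multi-sections with local systems is familiar from mirror symmetry \cite{PZ,Fukaya}. Brion \cite{Brion1,Brion2} describes homogeneous principal and projective bundles on arbitrary abelian varieties through commutative subgroup schemes. The reduction to a Levi subgroup in Section \ref{sec:tropmoduli} follows the pattern of the theory of almost commuting elements in compact groups \cite{BFM,KacSmilga} and of \cite{Fratila}.

Two limits of our results should be stated. We compute the essential skeleton on the orbifold, and make no claim about the variant computed on the coarse space in positive residue characteristic, where $B\to B/F$ can be wildly ramified. We also do not treat Mumford curves of higher genus.

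\section{Weighted tropical principal bundles}

In this section we define the tropical objects and the affine varieties that parametrize them.

\subsection{Uniformization and slopes}
Write $A^\an=\bS^\an/\Lambda$ with $\bS=\Spec K[X]$ a torus. Denote the monomials by $e^x$ and the periods by $q(x,\lambda)=e^x(\lambda)$. The pairing $\langle x,\lambda\rangle=\val q(x,\lambda)$ embeds $\Lambda$ as a lattice in $N_\R=\Hom(X,\R)$. We set
\[
A^\trop=N_\R/\Lambda\qquad\text{and}\qquad J=X_\R/X .
\]
We use the following facts from \cite[Chapter 6]{FvdP}. Line bundles on $\bS^\an$ are trivial and its invertible functions are scalar multiples of monomials. So every line bundle on $A$ has a factor of automorphy $\lambda\mapsto c(\lambda)e^{h\lambda}$. This identifies $\NS(A)$ with the group of $h\in\Hom(\Lambda,X)$ such that $q(h\lambda,\mu)=q(h\mu,\lambda)$. The dual abelian variety is $\widehat A^\an=\Hom(\Lambda,\Gm)^\an/X$, and the valuation maps it onto $J$.

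Let $X_K\subseteq X_\R$ be the $\Q$-vector space of those $x$ with $\langle x,\Lambda\rangle\subseteq\val K^*$, and put $J_K=X_K/X$. Since $\mathcal O_K^*$ is divisible, $q$ extends to a bimultiplicative map
\[
q\colon X_K\times\Lambda\longrightarrow K^*\qquad\text{with}\qquad \val q(x,\lambda)=\langle x,\lambda\rangle .
\]
We fix such an extension. For $h\in\NS(A)_\Q$ put
\[
\beta_h(\lambda,\mu)=q(\tfrac12h\mu,\lambda)\,q(\tfrac12h\lambda,\mu)^{-1}.
\]
This is multiplicative in $h$ and trivial for $h\in2\NS(A)$, so its values are roots of unity. It is trivial if $g=1$.

We have $\XX^*(\bG)_\Q=\XX^*(\bZ_\bG)_\Q$. The \emph{slope} of a $\bG$-bundle $E$ is the element $H\in\NS(A)_\Q\otimes\XX_*(\bZ_\bG)$ such that $\chi(H)$ is the class of $\chi_*E$ for all $\chi\in\XX^*(\bG)$. If $\bZ_\bG$ acts on a representation $V$ by a character $\chi$, then the associated vector bundle $E_V$ has slope $[\det E_V]/\dim V=\chi(H)$. From now on $H$ is fixed. We define $\beta_H\colon\Lambda\times\Lambda\to\bZ_\bG(K)$ by $\chi\circ\beta_H=\beta_{\chi(H)}$.

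\subsection{Graded local systems}
Let $\bD=\Spec K[J]$ be the diagonalizable group scheme whose character group is the abstract group $J$. A homomorphism $\bD\to\bG$ is the same as a functorial $J$-grading of the representations of $\bG$ that is compatible with tensor products. We call the elements of $J$ that occur its \emph{exponents}. For a torus $\bZ$ we have $\Hom(\bD,\bZ)=J\otimes\XX_*(\bZ)$. In particular $H\lambda$ defines a homomorphism $\bD\to\bZ_\bG$.

\begin{definition}
A \emph{graded $\bG$-local system} of slope $H$, or \emph{system} for short, is a pair $d=(u,r)$ consisting of a homomorphism $u\colon\bD\to\bG$ and a map $r\colon\Lambda\to\bG(K)$ such that
\begin{equation}\label{eq:system}
r(\lambda)^{-1}\,u\,r(\lambda)=u\cdot H\lambda\qquad\text{and}\qquad r(\lambda+\mu)=\beta_H(\lambda,\mu)\,r(\lambda)\,r(\mu).
\end{equation}
It is \emph{admissible} if in some (equivalently every) faithful representation the exponents of $u$ lie in $J_K$ and the eigenvalues of all $r(\lambda)$ lie in $\mathcal O_K^*$.
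\end{definition}

For $\GL(V)$ and slope $h$, a system is a grading $V=\bigoplus_{p\in J}V_p$ and a $\beta_h$-twisted representation of $\Lambda$ with $r(\lambda)V_p=V_{p+h\lambda}$. To see the geometry, regard the class of $x\in X_\R$ as the function $y\mapsto\langle x,y\rangle+\frac12\langle hy,y\rangle$ modulo integral affine functions. The germs of these functions form a covering space of $A^\trop$ with monodromy $p\mapsto p+h\lambda$. Each of its components is a finite free cover with a tautological tropical line bundle. A system is a twisted local system on finitely many of these components.

If a torus $\bZ\subseteq\bG$ centralizes $d$, then every element $(a,z)$ of
\[
\Tw(\bZ)=\big(J\otimes\XX_*(\bZ)\big)\times\Hom(\Lambda,\bZ(K))
\]
gives a new system $d\cdot(a,z)=(ua,rz)$, which we call a \emph{twist} of $d$.

\begin{definition}\label{def:weighted}
A \emph{weighted tropical $\bG$-bundle} of slope $H$ is an equivalence class $[d]$ of systems, where two systems are equivalent if they are joined by a chain of algebraic families over connected varieties. We give the set $\cM^{H,\wt}_\bG(A^\trop)$ of these classes the finest topology for which the maps $a\mapsto[d\cdot(a,1)]$ on the real tori $J\otimes\XX_*(\bZ)$ are continuous, for all $d$ and $\bZ$ as above.
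\end{definition}

Fix a faithful representation $V$ and a finite set $\Omega\subseteq J$. Record $u$ by its projectors and $r$ by its values on a basis of $\Lambda$. The systems whose exponents on $V$ lie in $\Omega$ then form a closed subvariety
\[
Y_\Omega\subseteq\End(V)^\Omega\times\bG^g,
\]
on which $\bG$ acts by conjugation. Weighted tropical bundles are the connected components of the varieties $Y_\Omega$. These varieties are defined over the algebraic closure of the prime field, so the set of weighted tropical bundles does not change when $K$ is enlarged.

Homomorphisms from a diagonalizable group are rigid: in a family, the locus where $u$ lies in a given conjugacy class is open \cite[Exp.~XI, Cor.~5.2]{SGA3}. So only finitely many classes of $u$ occur in $Y_\Omega$, and the class of $u$ depends only on $[d]$.

\section{Moduli spaces of weighted tropical bundles}\label{sec:tropmoduli}

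In this section we show that $\cM^{H,\wt}_\bG(A^\trop)$ is a disjoint union of finite quotients of real tori.

\subsection{Polystable systems}
A system is \emph{irreducible in} a Levi subgroup $\bL\subseteq\bG$ if it takes values in $\bL$ but in no proper parabolic subgroup of $\bL$. It is \emph{polystable} if it is irreducible in some Levi subgroup. We write $\Aut(d)$ for the reduced stabilizer of $d$ in $\bG$.

\begin{lemma}\label{lem:closed}
\leavevmode
\begin{enumerate}[(i)]
\item A system is polystable if and only if its orbit in $Y_\Omega$ is closed. Every system $d$ has a polystable limit $d^\ps=\lim_{t\to0}\gamma(t)d\gamma(t)^{-1}$ along a cocharacter $\gamma$, and $d^\ps$ is unique up to conjugation.
\item If $d$ is irreducible in $\bL$, then $\Aut(d)^\circ$ is reductive with maximal torus $\bZ_\bL$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\gamma$ be a cocharacter with parabolic subgroup $\bP_\gamma$ and Levi subgroup $\bL_\gamma$. The limit along $\gamma$ exists if and only if $d$ takes values in $\bP_\gamma$, and it is then the projection of $d$ to $\bL_\gamma$. If $\bP_\gamma$ is minimal among the parabolic subgroups containing $d$, the limit is irreducible in $\bL_\gamma$. So $d^\ps$ exists, and closed orbits are polystable.

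Conversely, let $d$ be irreducible in $\bL$ and suppose that its orbit is not closed. By \cite[Theorem 3.4, Corollary 3.5]{Kempf} there is a parabolic subgroup containing $\Aut(d)$, every maximal torus of which contains a cocharacter $\gamma$ whose limit exists and lies outside the orbit. Choose the torus to contain $\bZ_\bL$. Then $\gamma$ is a cocharacter of $C_\bG(\bZ_\bL)=\bL$. Irreducibility forces $\bP_\gamma\cap\bL=\bL$, so $\gamma$ is central in $\bL$ and fixes $d$, a contradiction. Uniqueness of $d^\ps$ holds because an orbit closure contains exactly one closed orbit.

For (ii), the orbit of $d$ is affine, so $\Aut(d)^\circ$ is reductive \cite{Richardson}. A torus of $\Aut(d)$ containing $\bZ_\bL$ lies in $\bL$. Its centralizer in $\bL$ is a Levi subgroup containing $d$, hence equals $\bL$. So the torus is $\bZ_\bL$.
\end{proof}

Let $d$ be irreducible in $\bL$ and put $\bZ=\bZ_\bL$. Every parabolic subgroup of $\bL$ contains $\bZ$, so all systems in $d\cdot\Tw(\bZ)$ are irreducible in $\bL$. The \emph{block} of $d$ is the set of all their conjugates. The group
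\[
\widetilde F_d=\{n\in N_\bG(\bL)(K): ndn^{-1}=d\cdot t_n\text{ for some }t_n\in\Tw(\bZ)\}
\]
acts on $\Tw(\bZ)$ by $t\mapsto t_n\cdot ntn^{-1}$. Let $F_d$ be the resulting group of affine transformations. It acts on each of the two factors of $\Tw(\bZ)$.

\begin{lemma}\label{lem:blocks}
The blocks partition the polystable systems. Two twists $d\cdot t$ and $d\cdot t'$ are conjugate if and only if $t'\in F_d\,t$. The group $F_d$ is an extension of $N_\bG(\bL)/\bL$ by a finite group of translations.
\end{lemma}

\begin{proof}
Suppose that a twist of $d$ is conjugate to a system $d'$ that is irreducible in $\bL'$. By Lemma \ref{lem:closed} (ii) and the conjugacy of maximal tori in $\Aut(d')$, the conjugating element can be chosen to map $\bZ$ to $\bZ_{\bL'}$. It then maps $\bL$ to $\bL'$, and the twists of $d$ onto the twists of $d'$. This proves the first two claims.

The group $N_\bG(\bL)/\bL$ acts faithfully on $\XX_*(\bZ)$. An element $n\in\widetilde F_d\cap\bL$ acts as translation by $t_n$, and $t_n$ is killed by the isogeny $\bZ\to\bL/\bL^{\mathrm{der}}$. So there are only finitely many such translations.

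It remains to show that $\widetilde F_d$ surjects onto $N_\bG(\bL)/\bL$. The kernels of the nonzero weights of $\bZ$ on $\operatorname{Lie}\bG$ form a hyperplane arrangement in $\XX_*(\bZ)_\R$. Its chambers correspond to the parabolic subgroups with Levi subgroup $\bL$, so $N_\bG(\bL)/\bL$ acts freely on them. It suffices to find in $\widetilde F_d$ a reflection in each hyperplane, since $\widetilde F_d$ is then transitive on the chambers.

Given a hyperplane, let $\alpha$ be a longest weight with this kernel. The root groups of $\bZ$-weight $\alpha$ generate a vector group $U$ normalized by $\bL$. The action of $\bL$ on $U$ commutes with the scalar action of $\bZ$, so it is linear. As $\bZ_\bG$ acts trivially, \eqref{eq:system} shows that the $r(\lambda)$ commute on $U$ and preserve its grading. Let $v$ be a homogeneous common eigenvector. Twisting by $t$ changes its exponent and its eigencharacter by $\alpha(t)$. Since $J$ and $K^*$ are divisible, there is a twist $d'$ of $d$ with $Kv\subseteq\Aut(d')$. So $\alpha$ is a root of the reductive group $\Aut(d')^\circ$ with respect to $\bZ$. A representative of its reflection normalizes $\bL$ and fixes $d'$, hence lies in $\widetilde F_d$.
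\end{proof}

\begin{lemma}\label{lem:countable}
There are at most countably many blocks. Each contains a system whose exponents are torsion and whose $r(\lambda)$ have finite order. In particular, each contains an admissible system.
\end{lemma}

\begin{proof}
Up to conjugation there are finitely many Levi subgroups, so we fix $\bL$. Let $\bar d=(\bar u,\bar r)$ be the image in $\bar\bL=\bL/\bZ$ of a system $d$ that is irreducible in $\bL$. It determines $d$ up to twist. It is irreducible in the semisimple group $\bar\bL$, so $\Aut(\bar d)$ is finite by Lemma \ref{lem:closed}. Since $\bZ_\bG\subseteq\bZ$, the map $\bar r$ is a homomorphism commuting with $\bar u$. Hence $\Aut(\bar d)$ contains $\bar r(\Lambda)$ and the $K$-points of the image of $\bar u$. So for some $n$ the exponents of $\bar u$ are $n$-torsion and $\bar r$ factors through $\Lambda/n\Lambda$.

Fix $n$. By rigidity there are finitely many conjugacy classes of $\bar u$. Fix also $\bar u$. Its centralizer $C$ has reductive identity component \cite[Proposition A.8.12]{CGP}, and the $C$-orbit of $\bar r$ is closed because the orbit of $\bar d$ is. A finite group has only finitely many closed conjugacy classes of homomorphisms to a possibly disconnected reductive group, in any characteristic \cite[Theorem 1.2]{Martin}. This proves countability.

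By divisibility we can twist $d$ so that $u$, and $r$ on a basis of $\Lambda$, become trivial in $\bL/\bL^{\mathrm{der}}$. The second claim follows, because $\bL\to\bar\bL\times\bL/\bL^{\mathrm{der}}$ has finite kernel and the values of $\beta_H$ have finite order.
\end{proof}

\subsection{The components of the moduli space}
We choose in each block an admissible system $d$, irreducible in $\bL_d$, and put $\bZ_d=\bZ_{\bL_d}$.

\begin{theorem}\label{thm:tropmoduli}
The maps $a\mapsto[d\cdot(a,1)]$ induce a homeomorphism
\[
\coprod_d\big(J\otimes\XX_*(\bZ_d)\big)/F_d\xrightarrow{\ \cong\ }\cM^{H,\wt}_\bG(A^\trop).
\]
\end{theorem}

\begin{proof}
Every system is equivalent to its polystable limit, to its conjugates, and to its twists by elements $(0,z)$. So the map is well-defined and surjective.

The points of $Y_\Omega\git\bG$ are the conjugacy classes of polystable systems in $Y_\Omega$. For $d'=(u,r)\in Y_\Omega$ irreducible in $\bL$, let $O(d')$ be the image of
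\[
\Hom(\Lambda,\bZ_\bL)\longrightarrow Y_\Omega\git\bG\quad\text{given by}\quad z\longmapsto d'\cdot(0,z).
\]
This morphism is finite. Indeed, let $\chi$ be a weight of $\bZ_\bL$ on $V$ and let $c$ be an eigenvalue of $r(\lambda)$ on the weight space. Then $c\,\chi(z(\lambda))$ is a root of the characteristic polynomial of $r(\lambda)z(\lambda)$, whose coefficients are invariant functions. The functions $\chi(z(\lambda))$ generate the coordinate ring of the source. So $O(d')$ is closed and irreducible.

By the first paragraph of the proof of Lemma \ref{lem:blocks}, two sets $O(d')$ are equal or disjoint. For each $d$, only finitely many $a$ satisfy $d\cdot(a,1)\in Y_\Omega$. So by Lemma \ref{lem:countable} there are only countably many of these sets. The field $K$ is uncountable, so an irreducible variety over $K$ is not a countable union of proper closed subsets. Hence each irreducible component of $Y_\Omega\git\bG$ lies in one set $O(d')$, and these sets are the connected components of $Y_\Omega\git\bG$. Equivalent polystable systems are therefore conjugate up to a twist $(0,z)$. Injectivity now follows from Lemma \ref{lem:blocks}.

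Finally, let a torus $\bZ$ centralize an arbitrary system $d'$. Taking the polystable limit inside the Levi subgroup $C_\bG(\bZ)$ commutes with twisting by $\bZ$, and the limit is irreducible in a Levi subgroup $\bL$ with $\bZ\subseteq\bZ_\bL$. So each map in Definition \ref{def:weighted} factors continuously through the left-hand side, and the two topologies agree.
\end{proof}

\section{Semi-homogeneous bundles in the algebraic setting}

We now identify semi-homogeneous bundles with admissible systems and deduce Theorem \ref{main:moduli}.

\subsection{Vector bundles}
For $h\in\NS(A)_\Q$, let $\cS_h$ be the category of semi-homogeneous vector bundles of slope $h$, including the zero bundle. We use the following results of Mukai, which hold in every characteristic \cite[Propositions 6.16--6.18]{Mukai}. A simple bundle $E_0\in\cS_h$ is Gieseker stable, and every object of $\cS_h$ is an iterated extension of bundles $E_0\otimes\alpha$ with $\alpha\in\widehat A(K)$.

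Let $\cC_h$ be the abelian category of finite-dimensional vector spaces with an admissible system of slope $h$. For $V\in\cC_h$, write $\bar x\in J$ for the class of $x$ and define
\begin{equation}\label{eq:module}
\widetilde V=\bigoplus_{x\in X_K}V_{\bar x}\,e^x,\qquad
\lambda\cdot(v\,e^x)=q(x+\tfrac12h\lambda,\lambda)\;r(\lambda)v\;e^{x+h\lambda}.
\end{equation}
This is a free $K[X]$-module of rank $\dim V$. The second relation in \eqref{eq:system} says exactly that \eqref{eq:module} is an action of $\Lambda$, and the action is semilinear over the translation action on $\bS$. By descent and GAGA we obtain a vector bundle $E(V)$ on $A$. The functors $V\mapsto E(V)$ are exact and compatible with duals and with the tensor products $\cC_h\times\cC_{h'}\to\cC_{h+h'}$. Setting $e^x=1$ identifies the fiber of $E(V)$ at the origin with $V$, compatibly with tensor products.

An object of $\cC_0$ of rank one is a pair $(\bar x,z)$, and its factor of automorphy is $q(x,\cdot)z$. So $E$ induces an isomorphism
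\begin{equation}\label{eq:rankone}
J_K\times\Hom(\Lambda,\mathcal O_K^*)\xrightarrow{\ \cong\ }\widehat A(K),
\end{equation}
under which the first projection is the valuation map $\widehat A(K)\to J$.

\begin{proposition}\label{prop:vector}
The functor $E$ is an equivalence $\cC_h\to\cS_h$. Moreover, $\cS_h$ is closed under kernels, cokernels, and extensions of coherent sheaves.
\end{proposition}

\begin{proof}
The determinant of $V$ has rank one and slope $h\dim V$, so $E(V)$ has slope $h$. Given $s\in\bS(K)$, extend $s\colon X\to K^*$ to $X_K$. The map $\sigma(ve^x)=s(x)ve^x$ is semilinear over translation by $s$ and satisfies
\begin{equation}\label{eq:translate}
\sigma\circ\lambda=s(h\lambda)\,\lambda\circ\sigma .
\end{equation}
So the translate of $E(V)$ by $s$ is the tensor product of $E(V)$ and the line bundle with factor of automorphy $\lambda\mapsto s(h\lambda)$. Hence $E(V)\in\cS_h$.

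We claim that for $V\in\cC_0$ and $i=0,1$ the natural map $H^i(\Lambda,V_0)\to H^i(A,E(V))$ is bijective. As $\bS^\an$ is Stein, the target is $H^i(\Lambda,\widehat V)$, where $\widehat V=\widetilde V\otimes_{K[X]}\mathcal O(\bS^\an)$ consists of the convergent series $\sum v_xe^x$. Choose a basis $\lambda_1,\dots,\lambda_g$ of $\Lambda$. Let $\widehat V_j$ consist of the series supported on those $x$ for which $j$ is the first index with $\langle x,\lambda_j\rangle\neq0$. Then
\[
\widehat V=V_0\,e^0\oplus\widehat V_1\oplus\dots\oplus\widehat V_g
\]
as $\Lambda$-modules. The commuting operators $r(\lambda_j)^{\pm1}$ are integral over $\mathcal O_K$, so each $V_p$ has an $r(\Lambda)$-invariant norm. On the coefficient of $e^x$ in $\widehat V_j$, the operator $\lambda_j-1$ acts as $q(x,\lambda_j)r(\lambda_j)-1$ with $|q(x,\lambda_j)|\neq1$. This map is invertible, and its inverse has norm at most $1$. So $\lambda_j-1$ is bijective on $\widehat V_j$. It also acts as zero on $H^*(\Lambda,\widehat V_j)$, so these groups vanish, and the claim follows.

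Apply the claim to $\Hom(V',V)\in\cC_0$ for $V,V'\in\cC_h$. The case $i=0$ shows that $E$ is fully faithful. By the case $i=1$, every extension of $E(V')$ by $E(V)$ comes from a block triangular system on $V\oplus V'$, which is again admissible. So the essential image of $E$ is closed under kernels, cokernels, and extensions.

The category $\cC_h$ is nonzero. Indeed, choose $n\geq1$ with $nh\in2\NS(A)$, take basis vectors $v_\mu$ of exponent $h\mu$ for $\mu\in\Lambda/n\Lambda$, and put $r(\lambda)v_\mu=\beta_h(\lambda,\mu)^{-1}v_{\lambda+\mu}$. So $\cC_h$ has a simple object, whose image is a simple bundle $E_0\in\cS_h$. By \eqref{eq:rankone} the essential image contains all $E_0\otimes\alpha$. By Mukai's results it equals $\cS_h$.
\end{proof}

\subsection{Principal bundles}
Let $d$ be an admissible system in $\bG$. It turns every representation with central character $\chi\in\XX^*(\bZ_\bG)$ into an object of $\cC_{\chi(H)}$. Applying $E$ gives an exact tensor functor from representations of $\bG$ to vector bundles, that is, a $\bG$-bundle $E(d)$. By construction,
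\begin{equation}\label{eq:functorial}
\varphi_*E(d)=E(\varphi\circ d)
\end{equation}
for every homomorphism $\varphi\colon\bG\to\bG'$ of reductive groups that maps $H$ into $\NS(A)_\Q\otimes\XX_*(\bZ_{\bG'})$.

Decompose our faithful representation as $V=\bigoplus V^i$, where $V^i$ has central character $\chi_i$, and put $h_i=\chi_i(H)$.

\begin{theorem}\label{thm:AH}
For a $\bG$-bundle $E$ on $A$ the following are equivalent:
\begin{enumerate}[(i)]
\item $E$ is semi-homogeneous of slope $H$;
\item $E_{V^i}\in\cS_{h_i}$ for all $i$;
\item $E\cong E(d)$ for an admissible system $d$ of slope $H$.
\end{enumerate}
The system $d$ is unique up to conjugation.
\end{theorem}

\begin{proof}
Clearly (i) implies (ii). The isomorphisms given by \eqref{eq:translate} are functorial and compatible with tensor products, so (iii) implies (i). For $H=0$ they show that $E(d)$ is homogeneous.

Assume (ii). The $\chi_i$ generate $\XX^*(\bZ_\bG)$, so $E$ has slope $H$. We first show that $E_U\in\cS_{\chi(H)}$ for every representation $U$ with central character $\chi$. By Proposition \ref{prop:vector} this holds for sums of tensor products of the $V^i$ and their duals, and every $U$ is a subquotient of such a sum with the same central character. So it suffices to show that a subbundle $E'\subseteq E''$ of slope $h$ of a bundle $E''\in\cS_h$ lies in $\cS_h$. This holds because, if $E'$ has rank $k$, it is the kernel of the morphism
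\[
E''\longrightarrow{\textstyle\bigwedge^{k+1}}E''\otimes(\det E')^{-1}
\]
in $\cS_h$.

Now trivialize $E$ at the origin. Proposition \ref{prop:vector} equips every representation of $\bG$ with a $J_K$-grading and with operators $r(\lambda)$, functorially and compatibly with tensor products. By Tannaka duality these come from a homomorphism $u\colon\bD\to\bG$ and elements $r(\lambda)\in\bG(K)$. They form an admissible system $d$ with $E(d)\cong E$. By full faithfulness, an isomorphism $E(d)\cong E(d')$ is a tensor automorphism of the fiber functor carrying $d$ to $d'$, that is, an element of $\bG(K)$ conjugating $d$ to $d'$.
\end{proof}

We call $E(d)$ \emph{polystable} if $d$ is.

\subsection{The moduli space}
We construct $\cM^H_\bG(A)$ by Ramanathan's method \cite{Ramanathan}. Gieseker semistable sheaves with given Hilbert polynomial are parametrized by an open subset of a Quot scheme, which has a projective good quotient by a general linear group \cite{Langer}. By Proposition \ref{prop:vector}, such a sheaf lies in $\cS_{h_i}$ if and only if its stable factors have the form $E_0\otimes\alpha$. In the quotient, this condition defines the image of a power of $\widehat A$. So the objects of $\cS_{h_i}$ of rank $\dim V^i$ form a closed invariant subset $Q_i$ of the semistable locus.

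Since $(\prod\GL(V^i))/\bG$ is affine, the reductions to $\bG$ of the universal bundle are parametrized by a scheme that is affine and of finite type over $\prod Q_i$. Let $Q$ be its reduced subscheme. Being affine over a variety with a good quotient, $Q$ has a good quotient by the product of the general linear groups. This quotient is $\cM^H_\bG(A)$. It is separated and of finite type, and its formation commutes with extension of $K$. By Theorem \ref{thm:AH}, the orbits in $Q$ are the isomorphism classes of semi-homogeneous $\bG$-bundles of slope $H$. The quotient corepresents the moduli functor on reduced schemes, so it is independent of all choices.

\begin{lemma}\label{lem:points}
The map $d\mapsto E(d)$ is a bijection from conjugacy classes of admissible polystable systems to $\cM^H_\bG(A)(K)$. For every admissible $d$, the bundles $E(d)$ and $E(d^\ps)$ define the same point.
\end{lemma}

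\begin{proof}
The limit $d^\ps$ has the same exponents and eigenvalues as $d$, so it is admissible. The cocharacter defining it filters each representation by subsystems. The Rees construction for the resulting filtered vector bundles is a family over $\mathbb A^1$ with general fiber $E(d)$ and special fiber $E(d^\ps)$. This proves the second claim and surjectivity.

It remains to show that the orbit of $E=E(d)$ in $Q$ is closed when $d$ is polystable. By the Hilbert--Mumford criterion, it suffices to consider a $\Gm$-equivariant family over $\mathbb A^1$ with general fiber $E$ and semi-homogeneous special fiber $E'$, and to show that $E'\cong E$. Such a family gives exact filtrations of the bundles $E_U$, compatible with tensor products, whose associated graded bundles are the $E'_U$. At the origin these filtrations are split by a cocharacter $\gamma$ of $\bG$ \cite[IV.2]{Saavedra}. Let $U$ have central character $\chi$. The graded pieces are direct summands of $E'_U$, so they lie in $\cS_{\chi(H)}$, and hence so do the steps of the filtration. By Proposition \ref{prop:vector} the steps come from subsystems of $U$. So $d$ takes values in $\bP_\gamma$, and $E'$ is the bundle of the limit of $d$ along $\gamma$. By Lemma \ref{lem:closed} this limit is conjugate to $d$.
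\end{proof}

Let $d$ be one of the representatives in Theorem \ref{thm:tropmoduli}. Viewed as a system in $\bL_d$, it defines an $\bL_d$-bundle. The abelian variety $B_d=\widehat A\otimes\XX_*(\bZ_d)$ parametrizes $\bZ_d$-bundles of slope $0$. Tensoring with the Poincar\'e family and extending the structure group to $\bG$ gives a morphism
\[
f_d\colon B_d\longrightarrow\cM^H_\bG(A).
\]

\begin{theorem}\label{thm:moduli}
There are finitely many blocks, and the images $\cM_d=f_d(B_d)$ are the connected components of $\cM^H_\bG(A)$. The group $F_d$ acts on $B_d$, the valuation map $B_d^\an\to J\otimes\XX_*(\bZ_d)$ is equivariant, and $f_d$ induces a finite bijective morphism $B_d/F_d\to\cM_d$. In characteristic $0$ this is the normalization.
\end{theorem}

\begin{proof}
The weights of $\bZ_d$ on $V$ generate $\XX^*(\bZ_d)$. So a twist $d\cdot t$ is admissible if and only if $t$ is an admissible system in $\bZ_d$. By \eqref{eq:rankone} such $t$ are the $K$-points of $B_d$. Applying \eqref{eq:functorial} to the multiplication map $\bL_d\times\bZ_d\to\bG$ gives
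\begin{equation}\label{eq:family}
f_d(t)=E(d\cdot t).
\end{equation}
For $n\in\widetilde F_d$ the system $d\cdot t_n$ is conjugate to $d$, so $t_n\in B_d(K)$. Hence $n$ acts on $B_d$ by a group automorphism followed by a translation, compatibly with its action on $J\otimes\XX_*(\bZ_d)$.

By Lemmas \ref{lem:blocks} and \ref{lem:points}, the fibers of $f_d$ on $K$-points are the $F_d$-orbits, and the sets $\cM_d(K)$ partition $\cM^H_\bG(A)(K)$. As $B_d$ is proper, $\cM_d$ is closed and irreducible and $f_d$ is finite. There are countably many $d$ and $K$ is uncountable. So every irreducible component of $\cM^H_\bG(A)$ lies in some $\cM_d$. Hence the $\cM_d$ are finite in number and are the connected components. In characteristic $0$ a bijective morphism of varieties is birational, and $B_d/F_d$ is normal.
\end{proof}

Together with Lemma \ref{lem:blocks}, this proves Theorem \ref{main:moduli}.

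\section{Tropicalization of principal bundles}

\subsection{The essential skeleton}\label{subsec:skeleton}
Let $B$ be a totally degenerate abelian variety of dimension $n$, and let $t_1,\dots,t_n$ be coordinates on its uniformizing torus. The Gauss points form a closed subset $\Sigma(B)\subseteq B^\an$, which the valuation maps homeomorphically onto $B^\trop$. Berkovich constructs a strong deformation retraction onto $\Sigma(B)$ that preserves the valuation \cite[\S\S 6.3, 6.5]{Berkovich}. At time $\epsilon\in[0,1]$ it is multiplication by the maximal point of the subgroup $\{|t_j|=1,\ |t_j-1|\leq\epsilon\}$. This subgroup is independent of the coordinates. So the homotopy commutes with group automorphisms and with translations.

The K\"ahler seminorm $\|\eta\|_y$ of an $n$-form at $y\in B^\an$ is the infimum of $\max_i|c_if_{i1}\cdots f_{in}|_y$ over all local expressions $\eta=\sum_ic_i\,df_{i1}\wedge\dots\wedge df_{in}$. Following Temkin \cite{Temkin}, the essential skeleton over an arbitrary $K$ is the union of the loci where the seminorms of nonzero pluricanonical forms are maximal. On $B$ these forms are the multiples of the powers of $\omega=\bigwedge_jdt_j/t_j$. We include a proof of the following standard fact.

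\begin{lemma}
The essential skeleton of $B$ is $\Sigma(B)$.
\end{lemma}

\begin{proof}
We have $\|\omega\|_y\leq1$ everywhere. At a Gauss point the derivations $t_j\partial_j$ do not increase absolute values, so $\|\omega\|_y=1$. Suppose that $y$ is not a Gauss point. The monomials whose absolute value at $y$ lies in $|K^*|$ form a saturated sublattice. We choose coordinates such that $t_1,\dots,t_k$ is a basis of it, rescaled so that $|t_j|_y=1$ for $j\leq k$. The residues of $t_1,\dots,t_k$ are algebraically dependent, since otherwise $y$ would be a Gauss point. Lift a relation of minimal degree to a polynomial $f$ over $\mathcal O_K$. The residue field is perfect, so $|f|_y<1=|t_j\partial_jf|_y$ for some $j$. Then $\omega=\pm(t_j\partial_jf)^{-1}df\wedge\bigwedge_{i\neq j}dt_i/t_i$ has seminorm less than $1$.
\end{proof}

A power of $\omega$ is $F_d$-invariant, so it is a nowhere vanishing pluricanonical form on $[B_d/F_d]$.

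\begin{definition}
The \emph{essential skeleton} of the moduli space is $\Sigma(\cM^H_\bG(A))=\coprod_df_d^\an(\Sigma(B_d))$.
\end{definition}

Another representative of the block changes $f_d$ by an isomorphism of its source, so this set is independent of the choices. In the setting of \cite{GKUZ} it is the essential skeleton considered there, which is computed in the same way, by means of \cite[Proposition 6.1.9]{BrownMazzon}, in the proof of \cite[Theorem 5.18]{GKUZ}. That proof uses the quotient of $B_d$ by the translations in $F_d$. This makes no difference, because an isogeny maps skeleton onto skeleton and commutes with the retractions.

\subsection{The tropicalization map}
Let $x\in\cM^H_\bG(A)^\an$. Represent $x$ by a bundle over an algebraically closed complete extension $K'$ of $K$, and extend $q$ to $X_{K'}$. By Theorem \ref{thm:AH}, the bundle is $E(d')$ for an admissible system $d'$ over $K'$. We define
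\[
\Trop(x)=[d']\in\cM^{H,\wt}_\bG(A^\trop).
\]

\begin{theorem}\label{thm:skeleton}
The map $\Trop$ is well-defined and continuous, and it restricts to a homeomorphism
\[
\Sigma(\cM^H_\bG(A))\xrightarrow{\ \cong\ }\cM^{H,\wt}_\bG(A^\trop).
\]
There is a strong deformation retraction $\rho$ of $\cM^H_\bG(A)^\an$ onto the essential skeleton with $\Trop\circ\rho=\Trop$. For every $\varphi$ as in \eqref{eq:functorial} we have $\Trop\circ\,\varphi_*=\varphi_*\circ\Trop$.
\end{theorem}

\begin{proof}
We work on one component $\cM_d$. A finite bijective morphism of varieties over $K$ is a universal homeomorphism. So by Theorem \ref{thm:moduli} the map
\[
B_d^\an/F_d=(B_d/F_d)^\an\longrightarrow\cM_d^\an
\]
is a continuous bijection of compact Hausdorff spaces, hence a homeomorphism.

Let $x\in\cM_d^\an$, with $K'$ and $d'$ as above. The $K'$-point defined by $E(d')$ lifts to a point $(a,z)\in B_d(K')$. If $y\in B_d^\an$ is its image, then $f_d^\an(y)=x$, and $a=\val(y)$ by \eqref{eq:rankone}. By Lemma \ref{lem:points} and \eqref{eq:family}, applied over $K'$, the system $(d')^\ps$ is conjugate to $d\cdot(a,z)$. Therefore
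\begin{equation}\label{eq:trop}
[d']=[d\cdot(\val(y),1)].
\end{equation}
The right-hand side depends only on the $F_d$-orbit of $y$, that is, on $x$. So $\Trop$ is well-defined. Under Theorem \ref{thm:tropmoduli} it is the map
\[
B_d^\an/F_d\longrightarrow\big(J\otimes\XX_*(\bZ_d)\big)/F_d
\]
induced by the valuation. This map is continuous and restricts to a homeomorphism on $\Sigma(B_d)/F_d$. Berkovich's homotopy is $F_d$-equivariant and preserves the valuation, so it descends to the required deformation retraction. The last claim follows from \eqref{eq:functorial}.
\end{proof}

This proves Theorem \ref{main:skeleton}. Choosing $d$ with torsion exponents in \eqref{eq:trop} shows that $\Trop$ depends on $q$ only through its restriction to $X_\Q\times\Lambda$, that is, through a choice of roots of the periods.

\begin{example}
Let $\bG=\GL_n$ and $H=h$, and let $m$ be the rank of a simple object of $\cC_h$. All simple objects are twists of one another. So the moduli space is empty unless $n=km$, and then there is one block, with $\bL=\GL_m^k$. The exponents of a simple object form one coset of $h\Lambda$ in $J$, and conjugation by $r(\lambda)^{-1}$ is a twist with first component $h\lambda$. Hence
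\[
\Sigma(\cM^h_{\GL_n}(A))\cong\operatorname{Sym}^k(J/h\Lambda).
\]
A point of $J/h\Lambda$ is a connected free cover of $A^\trop$ with a tropical line bundle, and its weight is its multiplicity in the symmetric power. In characteristic $0$ this is the skeleton described in \cite[Theorem B]{GKUW}.
\end{example}

\section{Comparison with principal \texorpdfstring{$\bG^\trop$}{G-trop}-bundles}

In this section we prove Theorem \ref{main:comparison}.

\subsection{Tropicalizable reductions}
Let $\Aff$ be the group of affine maps $N_\R\to\Mcheck_\R$ with linear part in $X\otimes\Mcheck$. Extending \cite{GKUZ}, a \emph{$\bG^\trop$-bundle} on $A^\trop$ is a torsor under the corresponding sheaf $\Aff\rtimes W$. It is given by elements $c_\lambda\in\Aff\rtimes W$ with $c_{\lambda+\mu}(y)=c_\lambda(y)c_\mu(y+\lambda)$, up to the gauge transformations $c_\lambda(y)\mapsto b(y)c_\lambda(y)b(y+\lambda)^{-1}$. Its $W$-torsor is a homomorphism $w\colon\Lambda\to W$. We say that it has \emph{slope} $H$ if $c_\lambda$ has linear part $H\lambda$ for all $\lambda\in\ker w$.

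\begin{lemma}\label{lem:Gtrop}
The $\bG^\trop$-bundles of slope $H$ correspond to the $W$-conjugacy classes of pairs $(u,w)$, where $w\colon\Lambda\to W$ is a homomorphism and $u\in J\otimes\Mcheck$ satisfies $w(\lambda)^{-1}u=u+H\lambda$. The cocycle of $(u,w)$ is
\[
c_\lambda(y)=\phi(y)^{-1}\,w(\lambda)\,\phi(y+\lambda)\in\bG^\trop,\qquad\phi(y)=\langle\tilde u,y\rangle+\tfrac12\langle Hy,y\rangle,
\]
where $\tilde u\in X_\R\otimes\Mcheck$ lifts $u$.
\end{lemma}

\begin{proof}
The condition on $u$ says that this cocycle has integral linear parts. Conversely, let $c$ have slope $H$. The group $\Lambda$ acts on the affine space of quadratic maps $\phi\colon N_\R\to\Mcheck_\R$ with leading term $\frac12\langle Hy,y\rangle$ by $(\lambda\phi)(y)=w(\lambda)\phi(y+\lambda)c_\lambda(y)^{-1}$. For $\lambda\in\ker w$, the expression $c_\lambda(y)-\langle H\lambda,y\rangle-\frac12\langle H\lambda,\lambda\rangle$ is constant in $y$ and additive in $\lambda$. So $\ker w$ has fixed points, and they all have the same linear term $\tilde u$. The finite group $\Lambda/\ker w$ fixes one of them, and a constant gauge transformation removes its constant term. Then $c$ has the stated form. Gauge transformations change $(\tilde u,w)$ exactly by conjugation and by adding elements of $X\otimes\Mcheck$ to $\tilde u$.
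\end{proof}

A reduction to $N_\bG(\bT)$ is tropicalizable if its $W$-torsor becomes trivial on $\bS^\an$. It is then given by a cocycle in $N_\bG(\bT)(K[X])$. Dividing by $\bT(\mathcal O_K)$ gives a cocycle in $\Aff\rtimes W$, which defines its \emph{tropicalization}. By the proof of Lemma \ref{lem:Gtrop}, a tropical bundle of slope $H$ is determined by $w$ and by the restriction of its cocycle to $\ker w$. So for $g=1$ this agrees with \cite[\S 5.2]{GKUZ}, where one tropicalizes the $\bT$-bundle on the cover.

\begin{lemma}\label{lem:reductions}
Let $d=(u,r)$ be admissible. The tropicalizable reductions of $E(d)$ correspond to the maximal tori that contain the image of $u$ and are normalized by $r(\Lambda)$. If $\bT$ is such a torus and $w$ is the image of $r$ in $W$, then the tropicalization of the reduction is $(u,w)$.
\end{lemma}

\begin{proof}
Let $\bT$ be such a torus. In every representation, trivialize the module \eqref{eq:module} by sending a vector $v$ of $\bT$-weight $m$ to $v\,e^{m(\tilde u)}$. The cocycle of $E(d)$ becomes
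\begin{equation}\label{eq:cocycle}
r(\lambda)\cdot q(\tilde u+\tfrac12H\lambda,\lambda)\,e^{\tilde u+H\lambda-w(\lambda)^{-1}\tilde u}\in N_\bG(\bT)(K[X]).
\end{equation}
For $\lambda\in\ker w$ we have $r(\lambda)\in\bT(\mathcal O_K)$, so the valuation of \eqref{eq:cocycle} is $\phi(y+\lambda)-\phi(y)$. Hence the tropicalization is $(u,w)$.

Conversely, take a tropicalizable reduction with $W$-torsor $w$. Its fiber at the origin is a maximal torus $\bT'$. On $\bS^\an/\ker w$ the reduction decomposes every associated vector bundle into weight bundles. By Proposition \ref{prop:vector} for this cover, the decomposition comes from a decomposition of the system $(u,r|_{\ker w})$, namely the one into $\bT'$-weight spaces. So $\bT'$ determines the reduction, and $u$ commutes with $\bT'$ and hence takes values in it. As $\Lambda$ permutes the weight bundles according to $w$, the elements $r(\lambda)$ normalize $\bT'$.
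\end{proof}

\begin{example}\label{ex:main}
Let $H=0$ and let $d$ be the trivial system. Then $\bL_d=\bT$ and $F_d=W$. So the component of the trivial bundle has skeleton $(J\otimes\Mcheck)/W$. By Lemmas \ref{lem:Gtrop} and \ref{lem:reductions}, this is the space of $\bG^\trop$-bundles of slope $0$ with trivial $W$-torsor, and $\Trop$ is computed by reducing polystable bundles to $\bT$.
\end{example}

\subsection{Tate curves}
Let $g=1$ and $\lambdacheck\in\pi_1(\bG)$. By \cite{Fratila}, in any characteristic, the moduli space $\cM^{\lambdacheck,\mathrm{ss}}_\bG(A)$ of semistable bundles is connected. It is the quotient by $N_\bG(\bL)/\bL$ of the space of stable $\bL$-bundles of a degree $\lambdacheck_\bL$ that lifts $\lambdacheck$ and has the same slope $H$. Here $\bL^{\mathrm{ad}}=\prod\PGL_{n_i}$, and $\lambdacheck_\bL$ maps to a generator of each $\Z/n_i\Z$. As in the proof of \cite[Theorem 5.18]{GKUZ}, let $\cM^{\lambdacheck}_{\bG^\trop,\ind}$ be the space of $\bG^\trop$-bundles induced from the $\bL^\trop$-bundles of degree $\lambdacheck_\bL$ whose monodromy $w$ is a product of $n_i$-cycles.

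\begin{proposition}\label{prop:tate}
The space $\cM^{\lambdacheck,\mathrm{ss}}_\bG(A)$ is a component $\cM_d$ of $\cM^H_\bG(A)$. The corresponding component of $\cM^{H,\wt}_\bG(A^\trop)$ is homeomorphic to $\cM^{\lambdacheck}_{\bG^\trop,\ind}$, in such a way that $\Trop$ becomes the tropicalization of $N_\bL(\bT)$-reductions with monodromy $w$.
\end{proposition}

\begin{proof}
A semistable $\bG$-bundle on an elliptic curve is strongly semistable \cite{Sun}. So the bundles $E_{V^i}$ are semistable \cite[Theorem 3.23]{RR}. They are then semi-homogeneous, by Atiyah's classification of stable bundles \cite{Atiyah} and Proposition \ref{prop:vector}. Conversely, a semi-homogeneous $\bG$-bundle has a semistable adjoint bundle, hence is semistable. The degree is locally constant, so $\cM^{\lambdacheck,\mathrm{ss}}_\bG(A)$ is a component of $\cM^H_\bG(A)$.

Put $\bZ=\bZ_\bL$. We have $\Mcheck^w=\XX_*(\bZ)$, so the $\bL^\trop$-bundles in question have slope $H$. By the purely tropical \cite[Theorem 4.20]{GKUZ} they are classified by their determinants. Hence they are the bundles $(u+a,w)$ with $a\in J\otimes\XX_*(\bZ)$, for one fixed $u$. Since $(1-w^{-1})\tilde u$ is rational, we may take $u$ to be torsion. Let $r$ map the generator of $\Lambda$ to a representative $\dot w\in N_\bL(\bT)$ of finite order. Then $d=(u,r)$ is an admissible system.

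Consider a factor $\PGL_n$ of $\bL^{\mathrm{ad}}$ in which the degree is $k$. The element $\tilde u-w^{-1}\tilde u$ of $\R^n/\R$ is the class of an integer vector with sum $\pm k$ modulo $n$. So consecutive coordinates of $\tilde u$ along the cycle $w$ differ by $\pm k/n$ modulo $\Z$. As $\gcd(k,n)=1$, no root of $\bL$ vanishes on $u$, that is,
\[
C_\bL(u)^\circ=\bT .
\]
Moreover, a subspace of $K^n$ that is stable under $u$ and $\dot w$ is a coordinate subspace stable under an $n$-cycle, hence is trivial. So $d$ is irreducible in $\bL$.

The $\bL$-bundle of $d$ has degree $\lambdacheck_\bL$, by the argument of \cite[Proposition 5.6]{GKUZ}. Namely, its cocycle \eqref{eq:cocycle} is determined by a single element, so it lifts to a central extension of $\bL$ by a torus that has torsion-free fundamental group. There both the algebraic and the tropical degree are detected by characters, and they agree for line bundles. Hence $\cM_d=\cM^{\lambdacheck,\mathrm{ss}}_\bG(A)$. By Lemma \ref{lem:reductions}, the bundle $E(d\cdot(a,z))$ has an $N_\bL(\bT)$-reduction with tropicalization $(u+a,w)$. In equicharacteristic $0$ this is the reduction used in \cite{GKUZ}, which is unique by \cite[Theorem 5.11]{GKUZ}.

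Both tropical spaces are quotients of $J\otimes\XX_*(\bZ)$, and it remains to compare the equivalence relations. Suppose that $(u+a,w)$ and $(u+a',w)$ are $W$-conjugate. Then $(ua,\dot w)$ is conjugate to $(ua',\dot wt)$ for some $t\in\bT$. Letting $t$ vary gives a connected family of systems, so $[d\cdot(a,1)]=[d\cdot(a',1)]$. Conversely, let $n\in\widetilde F_d$. Twisting does not change $C_\bL(u)$, so $n$ normalizes $\bT$. As $n\dot wn^{-1}\in\dot w\bZ$, the image of $n$ in $W$ centralizes $w$. So points in one $F_d$-orbit give isomorphic $\bG^\trop$-bundles.
\end{proof}

\subsection{Higher dimensions}
For $g\geq2$ the construction of \cite{GKUZ} fails in two ways. The reduction need not exist, and its tropicalization can lose information.

\begin{proposition}\label{prop:toral}
Let $\operatorname{char}K=0$. A polystable bundle $E(u,r)$ has a tropicalizable reduction if and only if $u$ takes values in a torus. This holds for all polystable semi-homogeneous $\bG$-bundles in the three cases listed in Theorem \ref{main:comparison} (ii). In all other cases $\cM^0_\bG(A)$ has a component in which no bundle has a tropicalizable reduction.
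\end{proposition}

\begin{proof}
Call $u$ \emph{toral} if it takes values in a torus. By Lemma \ref{lem:reductions} this condition is necessary. A toral $u$ is central in $C_\bG(u)^\circ$, so it takes values in every maximal torus of this group. Hence its twists are toral as well. Together with rigidity, this shows that the condition is the same for all bundles in a component.

Let $d=(u,r)$ be as in Lemma \ref{lem:countable}, irreducible in $\bL$, with $u$ toral. The reductive group $C_\bL(u)^\circ$ has full rank, and $r(\Lambda)$ acts on it through a finite abelian group. Such a group of automorphisms preserves a maximal torus \cite[Theorem 7.6]{BorelMostow}. This torus contains $\bZ_\bL$ and the image of $u$. By Lemma \ref{lem:reductions} it gives a tropicalizable reduction for every admissible twist of $d$.

If $u$ has torsion exponents, its image is a finite abelian group with at most $g$ generators. Conversely, every such subgroup of $\bG$ is the image of some $u$, and $(u,1)$ is an admissible system of slope $0$. By the classification of commuting tuples, all such subgroups lie in tori exactly in the three listed cases; see \cite{BFM,KacSmilga} and \cite[Theorem 1.2]{FL}, applied to $\bG^{\mathrm{der}}$.
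\end{proof}

For example, the Klein four-group in $\PGL_2$ gives such a component whenever $g\geq2$.

\begin{example}\label{ex:double}
Let $g\geq2$ and $\operatorname{char}K\neq2$. Let $\bG=\Gm\cdot(\SO_4\times\SO_4)\subseteq\GL(K^4\oplus K^4)$, where the standard bases are orthonormal. Choose $p\in J$ of order two and two independent characters $\epsilon,\delta\colon\Lambda\to\{\pm1\}$. Let $d=(u,r)$ be the diagonal system of slope $0$ whose basis vectors have the following exponents and eigencharacters in the two summands:
\[
U_1=\{(0,1),\ (0,\epsilon),\ (p,1),\ (p,\epsilon)\},\qquad
U_2=\{(0,1),\ (0,\epsilon),\ (p,\delta),\ (p,\epsilon\delta)\}.
\]
In each summand the invariant subspaces are coordinate subspaces, so no nonzero one is isotropic. Thus $d$ is irreducible in $\bG$ and $\bZ_d=\Gm$. A system with an irreducible limit is itself irreducible, so every bundle in $\cM_d$ comes from a twist of $d$.

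If $d\cdot(a,z)$ is conjugate to $d$, then translation by $(a,z)$ preserves both groups $U_1$ and $U_2$. So $(a,z)\in U_1\cap U_2$, which forces $a=0$. Hence $F_d$ acts trivially on $J$, and the skeleton of $\cM_d$ is $J$.

The torus $\bT=\Gm\cdot\SO_2^4=C_\bG(ua)^\circ$ is the only maximal torus containing the image of $ua$, and it is normalized by $r(\Lambda)$. By Lemma \ref{lem:reductions}, each bundle $E(d\cdot(a,z))$ has exactly one tropicalizable reduction, and its tropicalization is $(u+a,w)$. Let $n\in N_\bG(\bT)$ act on both summands by the permutation $(13)(24)$. It conjugates $u$ to $u+p$. It multiplies $r(\lambda)$ by the element of $\bT$ that is $1$ on the first summand and $\delta(\lambda)$ on the second, so it preserves $w$. Therefore
\[
(u+a,w)\cong(u+a+p,w).
\]
There are no further identifications, since the set of exponents of $u+a$ is $\{a,a+p\}$. So the map from the skeleton to $\bG^\trop$-bundles is the double cover $J\to J/\langle p\rangle$.
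\end{example}

\begin{thebibliography}{GKUW}

\bibitem[Ati57]{Atiyah} M.~F.~Atiyah, \emph{Vector bundles over an elliptic curve}, Proc. London Math. Soc. (3) \textbf{7} (1957), 414--452.

\bibitem[BG96]{BG} V.~Baranovsky and V.~Ginzburg, \emph{Conjugacy classes in loop groups and $G$-bundles on elliptic curves}, Int. Math. Res. Not. (1996), no.~15, 733--751.

\bibitem[Ber90]{Berkovich} V.~G.~Berkovich, \emph{Spectral theory and analytic geometry over non-Archimedean fields}, Math. Surveys Monogr. 33, Amer. Math. Soc., 1990.

\bibitem[BFM02]{BFM} A.~Borel, R.~Friedman, and J.~W.~Morgan, \emph{Almost commuting elements in compact Lie groups}, Mem. Amer. Math. Soc. \textbf{157} (2002), no.~747.

\bibitem[BM55]{BorelMostow} A.~Borel and G.~D.~Mostow, \emph{On semi-simple automorphisms of Lie algebras}, Ann. of Math. (2) \textbf{61} (1955), 389--405.

\bibitem[Bri11a]{Brion1} M.~Brion, \emph{Homogeneous bundles over abelian varieties}, arXiv:1101.2771.

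\bibitem[Bri11b]{Brion2} M.~Brion, \emph{Homogeneous projective bundles over abelian varieties}, arXiv:1104.0818.

\bibitem[BM19]{BrownMazzon} M.~Brown and E.~Mazzon, \emph{The essential skeleton of a product of degenerations}, Compos. Math. \textbf{155} (2019), 1259--1300.

\bibitem[CGP15]{CGP} B.~Conrad, O.~Gabber, and G.~Prasad, \emph{Pseudo-reductive groups}, 2nd ed., Cambridge Univ. Press, 2015.

\bibitem[FL14]{FL} C.~Florentino and S.~Lawton, \emph{Topology of character varieties of Abelian groups}, Topology Appl. \textbf{173} (2014), 32--58.

\bibitem[Fr\u{a}21]{Fratila} D.~Fr\u{a}\c{t}il\u{a}, \emph{Revisiting the moduli space of semistable $G$-bundles over elliptic curves}, Math. Res. Lett. \textbf{28} (2021); arXiv:1703.09959.

\bibitem[FvdP04]{FvdP} J.~Fresnel and M.~van der Put, \emph{Rigid analytic geometry and its applications}, Progr. Math. 218, Birkh\"auser, 2004.

\bibitem[Fuk02]{Fukaya} K.~Fukaya, \emph{Mirror symmetry of abelian varieties and multi-theta functions}, J. Algebraic Geom. \textbf{11} (2002), 393--512.

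\bibitem[GKUW]{GKUW} A.~Gross, I.~Kaur, M.~Ulirsch, and A.~Werner, \emph{Semi-homogeneous vector bundles on abelian varieties: moduli spaces and their tropicalization}, arXiv:2312.12980.

\bibitem[GKUZ]{GKUZ} A.~Gross, A.~Kuhrs, M.~Ulirsch, and D.~Zakharov, \emph{Tropical reductive groups and principal bundles on metric graphs}, arXiv:2511.05422.

\bibitem[GUZ22]{GUZ} A.~Gross, M.~Ulirsch, and D.~Zakharov, \emph{Principal bundles on metric graphs: the $\mathrm{GL}_n$ case}, Adv. Math. \textbf{411} (2022); arXiv:2206.10219.

\bibitem[KS00]{KacSmilga} V.~G.~Kac and A.~V.~Smilga, \emph{Vacuum structure in supersymmetric Yang--Mills theories with any gauge group}, The many faces of the superworld, World Scientific, 2000, 185--234.

\bibitem[Kem78]{Kempf} G.~R.~Kempf, \emph{Instability in invariant theory}, Ann. of Math. (2) \textbf{108} (1978), 299--316.

\bibitem[Lan04]{Langer} A.~Langer, \emph{Moduli spaces of sheaves in mixed characteristic}, Duke Math. J. \textbf{124} (2004), 571--586.

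\bibitem[Mar03]{Martin} B.~M.~S.~Martin, \emph{Reductive subgroups of reductive groups in nonzero characteristic}, J. Algebra \textbf{262} (2003), 265--286.

\bibitem[Muk78]{Mukai} S.~Mukai, \emph{Semi-homogeneous vector bundles on an abelian variety}, J. Math. Kyoto Univ. \textbf{18} (1978), 239--272.

\bibitem[PZ98]{PZ} A.~Polishchuk and E.~Zaslow, \emph{Categorical mirror symmetry: the elliptic curve}, Adv. Theor. Math. Phys. \textbf{2} (1998), 443--470.

\bibitem[RR84]{RR} S.~Ramanan and A.~Ramanathan, \emph{Some remarks on the instability flag}, T\^ohoku Math. J. (2) \textbf{36} (1984), 269--291.

\bibitem[Ram96]{Ramanathan} A.~Ramanathan, \emph{Moduli for principal bundles over algebraic curves I, II}, Proc. Indian Acad. Sci. Math. Sci. \textbf{106} (1996), 301--328, 421--449.

\bibitem[Ric77]{Richardson} R.~W.~Richardson, \emph{Affine coset spaces of reductive algebraic groups}, Bull. London Math. Soc. \textbf{9} (1977), 38--41.

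\bibitem[SR72]{Saavedra} N.~Saavedra Rivano, \emph{Cat\'egories tannakiennes}, Lecture Notes in Math. 265, Springer, 1972.

\bibitem[SGA3]{SGA3} M.~Demazure and A.~Grothendieck, \emph{Sch\'emas en groupes II}, Lecture Notes in Math. 152, Springer, 1970.

\bibitem[Sun99]{Sun} X.~Sun, \emph{Remarks on semistability of $G$-bundles in positive characteristic}, Compositio Math. \textbf{119} (1999), 41--52.

\bibitem[Tem16]{Temkin} M.~Temkin, \emph{Metrization of differential pluriforms on Berkovich analytic spaces}, Nonarchimedean and tropical geometry, Simons Symposia, Springer, 2016, 195--285.

\end{thebibliography}

\end{document}
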